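\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Row}{Row}

\begin{document}

\begin{center}\Large\bfseries\scshape A quasilinear structure theorem for transverse sets\end{center}
\begin{center}
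Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A subset of a product $G\times H$ of finite vector spaces over $\F$ is transverse if each of its rows and columns is a subspace. Mili\'cevi\'c proved that a transverse set of density at least $p^{-d}$ contains a bilinear variety of codimension $O(d^3)$. We improve this to $O(d\log 2d)$. In fact, on a product of subspaces of that codimension, the set is equal to the zero set of a quasirandom system of at most $d$ bilinear forms. In this stronger statement the number of forms is optimal and, for fixed $p$, so is the order of the codimension. Along the way, we obtain a linear bound in the theorem of Kazhdan and Ziegler on approximate homomorphisms in the rank metric.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and all vector spaces are finite-dimensional over $\F$. Implicit constants are absolute, and logarithms without a subscript are to base $2$.

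Bogolyubov's argument locates a subspace of bounded codimension in $2A-2A$ whenever $A$ is a dense subset of a vector space. Its bilinear analogue is due to Bienvenu and L\^e~\cite{BL} and to Gowers and Mili\'cevi\'c~\cite{GM}. One starts from a set $A\subseteq G\times H$ of density $\delta$ and takes difference sets along rows and columns a bounded number of times. The resulting set contains a \emph{bilinear variety}
\[\{(x,y)\in U\times V\colon \beta(x,y)=0\},\]
where $U\leq G$, $V\leq H$ and $\beta\colon U\times V\to\F^r$ is bilinear, whose \emph{codimension} $\codim_GU+\codim_HV+r$ is bounded in terms of $\delta$ and $p$. (One may always extend $\beta$ to a bilinear map on $G\times H$.) Hosseini and Lovett~\cite{HL} made the bound polylogarithmic in $\delta^{-1}$, and for $p=2$ Polcyn, Reiher and Schoen~\cite{PRS} have recently reduced it to $O(\log^8\delta^{-1})$. We are concerned with sets that these operations leave unchanged.

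\begin{defin}A set $A\subseteq G\times H$ is \emph{transverse} if every column $A_{x\bullet}=\{y\colon (x,y)\in A\}$ is a subspace of $H$ and every row $A_{\bullet y}=\{x\colon(x,y)\in A\}$ is a subspace of $G$. In particular, no row or column is empty.\end{defin}

The name comes from Bienvenu, Gonz\'alez-S\'anchez and Mart\'inez~\cite{BGM}, who showed that such a set need not be a bilinear variety. By a direct argument, Mili\'cevi\'c obtained better bounds for transverse sets than those that follow from the bilinear Bogolyubov theorem.

\begin{theorem}[Mili\'cevi\'c~\cite{M}]\label{old}Every transverse set of density at least $\delta$ in $G\times H$ contains a bilinear variety with $\codim_GU=O(\log_p^3\delta^{-1})$, $\codim_HV=O(\log_p^2\delta^{-1})$ and $r=O(\log_p\delta^{-1})$.\end{theorem}

As far as we know, these are the best previous bounds. Codimension $O(\log_p\delta^{-1}+1)$ is known if the set is assumed from the outset to be the zero set of a bilinear map~\cite{Mlow}.

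Our main result brings the exponent down from $3$ to $1+o(1)$. It also replaces containment by equality, and it produces a map that is quasirandom in the following sense.

\begin{defin}A vector space of bilinear forms, or of linear maps, is \emph{$t$-regular} if for every integer $k\geq0$ it has at most $p^{k/t}$ elements of rank at most $k$. A bilinear map to $\F^r$ is \emph{$t$-regular} if its coordinates form a basis of a $t$-regular space.\end{defin}

\begin{theorem}\label{main}Let $A\subseteq G\times H$ be a transverse set of density at least $\delta\in(0,1)$, let $d=\lceil\log_p\delta^{-1}\rceil$ and let $t\geq8$ be an integer. Then there are subspaces $U\leq G$, $V\leq H$ and a $t$-regular bilinear map $\beta\colon U\times V\to\F^r$ such that
\[A\cap(U\times V)=\{(x,y)\in U\times V\colon\beta(x,y)=0\},\]
with $r\leq d$ and $\codim_GU+\codim_HV=O(td\log2d)$. In particular, $A$ contains a bilinear variety of codimension $O(d\log 2d)$.\end{theorem}

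The bound $r\leq d$ is best possible, as is seen from the zero set of $d$ forms whose non-trivial linear combinations all have very large rank. For fixed $p$, the bound $O(td\log 2d)$ has the correct order in both $t$ and $d$.

\begin{proposition}\label{sharp}Let $t\geq8$ and $d\geq2p$ be integers. There is a transverse set $A\subseteq G\times H$ of density at least $p^{-d}$ with the following property. If $A$ contains the zero set of a $t$-regular bilinear map on $U\times V$, then $\codim_GU+\codim_HV\geq\frac d2\lfloor t\log_p(d/2)\rfloor$.\end{proposition}

If one only asks for some bilinear variety inside $A$, regular or not, the natural conjecture is that codimension $O(d)$ suffices. We have not been able to prove this. Theorem~\ref{main} misses it by the factor $\log 2d$, and Proposition~\ref{sharp} shows that this factor can only be removed by allowing irregular varieties.

The bilinear map in Theorem~\ref{main} comes from the following stability theorem, which may be useful elsewhere.

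\begin{theorem}\label{stability}Let $G,K,E$ be vector spaces and let $\phi\colon G\to\Hom(K,E)$ satisfy
\[\ex_{x,y\in G}\rk\big(\phi(x)+\phi(y)-\phi(x+y)\big)\leq\rho.\]
Then there is a linear map $L\colon G\to\Hom(K,E)$ with $\ex_{x\in G}\rk(\phi(x)-L(x))=O(\rho)$. If the rank in the hypothesis is at most $\rho$ for all $x,y$, then $\rk(\phi(x)-L(x))=O(\rho)$ for all $x$.\end{theorem}

A statement of this kind was first proved by Kazhdan and Ziegler~\cite{KZ}, using the inverse theorem for the $\mathsf U^4$ norm. Such systems of linear maps are also central to Mili\'cevi\'c's quasipolynomial inverse theorem~\cite{MU4}, where the hypothesis is weaker and the losses in the rank are polynomial. We are not aware of an earlier linear bound.

From~\cite{M} we borrow the language of linear systems of subspaces, the idea of parametrizing such a system from a base point, and the final passage from almost all columns to all of them. The argument there first makes the system almost perfectly quasirandom, in up to $O(d)$ steps that may each cost codimension $d$ or more, and only then looks for linear maps. Theorem~\ref{stability} lets us reverse the order. We approximate the system by a space of linear maps while it is still irregular, and then regularize that space at a cost of $O(\log 2d)$ for each dimension removed. The proof uses only linear algebra and the basic properties of entropy.

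\section{Proof of Theorem~\ref{main}}

\noindent\textbf{Notation.} For subspaces $P,Q,W$ of a vector space, put
\[\dim(P\mid Q)=\dim(P+Q)-\dim Q,\qquad \ov(P,Q\mid W)=\dim\big((P+W)\cap(Q+W)\big)-\dim W.\]
We use freely that $\dim(P\mid W)\leq\dim(P\mid Q)+\dim(Q\mid W)$, that $\dim(P+P'\mid Q+Q')\leq\dim(P\mid Q)+\dim(P'\mid Q')$, and that
\begin{equation}\label{overlap}\ov(Q,P\mid W)=\ov(P,Q\mid W)=\dim(P\mid W)-\dim(P\mid W+Q).\end{equation}
For $\cL\leq\Hom(G,E)$ and $x\in G$, write $\cL x=\{Mx\colon M\in\cL\}$. Random elements of a vector space are uniform and independent unless stated otherwise. If boundedly many non-negative random variables have expectations at most $b_1,b_2,\dots$, then by Markov's inequality there is an outcome in which they are simultaneously $O(b_1),O(b_2),\dots$. We refer to this as \emph{averaging}.

\medskip
We begin by showing that a random subspace has small overlap with any fixed one, once a small subspace has been factored out. This kind of extremal choice is standard; a version for families of vectors appears in~\cite[Lemma 2.4]{KL}.

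\begin{lemma}\label{spread}Let $P$ be a random subspace of $E$, with any distribution, and let $m>0$. There is a subspace $W\leq E$ with $\dim W\leq m\,\ex\dim P$ such that $\ex\ov(P,Q\mid W)\leq m^{-1}\ex\dim Q$ for every random subspace $Q$ independent of $P$.\end{lemma}

\begin{proof}Choose $W$ to minimize $\dim W+m\,\ex\dim(P\mid W)$. Comparison with $\{0\}$ gives the first bound. For fixed $Q$, comparison with $W+Q$ gives the second, by~\eqref{overlap}. Now take the expectation over $Q$.\end{proof}

For $M\in\Hom(K,E)$, let $\Col M\leq E$ be the image of $M$ and let $\Row M\leq K^*$ be the image of its transpose. Given $Z\leq E$ and $R\leq K^*$, let $\|M\|_{Z,R}$ be the rank of the induced map $R^\perp\to E/Z$. This quantity is subadditive in $M$, does not increase when $Z$ or $R$ is enlarged, and vanishes if $\Col M\subseteq Z$ or $\Row M\subseteq R$. Transposition exchanges the roles of $Z$ and $R$.

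\begin{lemma}\label{ranks}Let $M\in\Hom(K,E)$, let $Z,Z',Z''\leq E$ and let $R,R'\leq K^*$.
\begin{itemize}
\item[\textbf{(i)}] If $\Col M\subseteq P$ and $\Row M\subseteq Q$, then
\[\|M\|_{Z,R}\leq\|M\|_{Z+Z',R+R'}+\ov(P,Z'\mid Z)+\ov(Q,R'\mid R).\]
\item[\textbf{(ii)}] There is a map $N$ with $\Col N\subseteq Z'$ and $\Row N\subseteq R'$ such that
\[\|M-N\|_{Z,R}\leq\|M\|_{Z+Z',R}+\|M\|_{Z,R+R'}.\]
\item[\textbf{(iii)}] We have $\|M\|_{Z,R}\leq\|M\|_{Z+Z',R}+\|M\|_{Z+Z'',R}+\ov(Z',Z''\mid Z)$, and likewise with the two subscripts exchanged.
\end{itemize}\end{lemma}

\begin{proof}Replacing $M$ by the induced map $R^\perp\to E/Z$, and the other subspaces by their images in $E/Z$ and $K^*/R$, we may assume that $Z$ and $R$ are zero. For \textbf{(ii)}, note that a map $N$ found after this reduction lifts to an element of $Z'\otimes R'\leq\Hom(K,E)$.

Factoring out $Z'$ lowers the rank by $\dim(\Col M\cap Z')$ and does not enlarge the row space. Dually, restricting to $R'^\perp$ then lowers the rank by at most $\dim(\Row M\cap R')$. This proves \textbf{(i)}. For \textbf{(ii)}, let $\pi$ be a projection of $E$ onto $Z'$ and let $\sigma$ be a projection of $K$ with kernel $R'^\perp$. Take $N=\pi M\sigma$ and use $M-N=(1-\pi)M+\pi M(1-\sigma)$. Part \textbf{(iii)} holds because the kernel of $\Col M\to E/Z'\oplus E/Z''$ lies in $Z'\cap Z''$.\end{proof}

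\begin{proof}[Proof of Theorem~\ref{stability}]Write $c(x,y)=\phi(x)+\phi(y)-\phi(x+y)$. We call $\ex\rk c(x,y)$ the \emph{defect} of $\phi$, and $\ex\rk(\phi(x)-\phi'(x))$ the \emph{distance} between $\phi$ and $\phi'$. The second assertion of the theorem follows from the first by taking ranks, and then the expectation over $y$, in
\[(\phi-L)(x)=c(x,y)+(\phi-L)(x+y)-(\phi-L)(y).\]

We may assume that $\phi$ is odd, meaning that $\phi(-x)=-\phi(x)$. For $p=2$ this is automatic. For $p>2$, the map $(\phi(x)-\phi(-x))/2$ has defect at most $2\rho$, and its distance from $\phi$ is at most $2\rho$ because $\phi(x)+\phi(-x)=c(x,y)+c(-x,x+y)$.

It now suffices to show that an odd map of defect $\rho$ is within distance $O(\rho)$ of an odd map of defect at most $\rho/2$. Indeed, the defect is an integer multiple of $|G|^{-2}$, so by iterating we reach an additive, hence linear, map, and the distances sum to $O(\rho)$.

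Let $m\geq1$ be a constant to be chosen at the end. Until then, implicit constants do not depend on $m$. Let $(x,y,w)$ be a uniformly random triple with $x+y+w=0$. Both its distribution and the map $c=c(x,y)=\phi(x)+\phi(y)+\phi(w)$ are invariant under permutations of the triple.

\medskip\noindent\textbf{Step 1. Attaching subspaces to points.} For each fixed $x$, apply Lemma~\ref{spread} with parameter $m$ to the random subspaces $\Col c(x,y)$ and $\Row c(x,y)$, obtaining $Z_x^0\leq E$ and $R_x^0\leq K^*$. As $c(-x,-y)=-c(x,y)$, we may make the same choices for $x$ and $-x$. For a random $z\in G$, put
\[Z_x=Z_x^0+\Col c(x,z)+\Col c(-x,z),\qquad R_x=R_x^0+\Row c(x,z)+\Row c(-x,z).\]
Since $\phi$ is odd, we have the identity
\[c=c(x,z)-c(-y,z)+c(w,x+z).\]
The first two terms on the right have images in $Z_x+Z_y$. Hence Lemma~\ref{ranks}\textbf{(i)}, with $Z'=\{0\}$ and $R'=\Row c(w,x+z)$, gives
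\[\|c\|_{Z_x+Z_y,R_w^0}\leq\ov\big(\Row c(w,x),\Row c(w,x+z)\mid R_w^0\big).\]
Given $w$, the points $x$ and $x+z$ are independent and uniform, so the right-hand side has expectation at most $\rho/m$. The same argument applies to the transposes. By averaging and the symmetry of the triple, we may fix $z$ so that
\begin{equation}\label{step1}\ex\big(\dim Z_x+\dim R_x\big)=O(m\rho),\qquad \ex\big(\|c\|_{Z_x+Z_y,R_w}+\|c\|_{Z_y,R_x+R_w}\big)=O(\rho/m).\end{equation}

Next apply Lemma~\ref{spread} with parameter $m^2$ to $Z_x$ and to $R_x$, where $x$ is now random. We obtain subspaces $Z_*$ and $R_*$ of dimension $O(m^3\rho)$ such that
\begin{equation}\label{global}\ex\ov(Z_x,Z'\mid Z_*)=O(\rho/m),\qquad\ex\ov(R_x,R'\mid R_*)=O(\rho/m)\end{equation}
whenever each of $Z'$ and $R'$ is independent of $x$ and has expected dimension $O(m\rho)$.

\medskip\noindent\textbf{Step 2. Finding the correction.} By Lemma~\ref{ranks}\textbf{(ii)} and~\eqref{step1}, there are maps $N(x,y)$, with image in $Z_x$ and row space in $R_x$, such that
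\begin{equation}\label{local}\ex\|c-N(x,y)\|_{Z_y,R_w}=O(\rho/m).\end{equation}
We show that $N(x,y)$ hardly depends on $y$. Take a further random point $y'$, let $w'=-x-y'$, and set
\[Z'=Z_y+Z_{y'}+\Col c(y,-y'),\qquad R'=R_w+R_{w'}+\Row c(w,-w').\]
The identity $c(x,y)-c(x,y')=c(y,-y')+c(w,-w')$ and~\eqref{local} imply that $\ex\|N(x,y)-N(x,y')\|_{Z',R'}=O(\rho/m)$. The point $x$ is independent of the pair $(y,y')$, and it is also independent of the pair $(w,w')$. Thus~\eqref{global} applies, and Lemma~\ref{ranks}\textbf{(i)} yields
\begin{equation}\label{agree}\ex\|N(x,y)-N(x,y')\|_{Z_*,R_*}=O(\rho/m).\end{equation}

For each $x$, let $N(x)$ minimize $e(x,N)=\ex_y\|c(x,y)-N\|_{Z_*+Z_y,R_*+R_w}$ among the maps $N$ with image in $Z_x$ and row space in $R_x$. We may take $x\mapsto N(x)$ to be odd, because $e(-x,-N)=e(x,N)$ and, when $p>2$, $e(0,0)=0$. Comparing $N(x)$ with $N(x,y')$ and using~\eqref{local} and~\eqref{agree}, we get $\ex_x e(x,N(x))=O(\rho/m)$.

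\medskip\noindent\textbf{Step 3. Estimating the new defect.} Let $c'=c-N(x)-N(y)-N(w)$. Since $\Col N(y)\subseteq Z_y$ and $\Row N(w)\subseteq R_w$, the last estimate says that
\[\ex\|c'\|_{Z_*+Z_y,R_*+R_w}=O(\rho/m).\]
By symmetry, the same holds with $Z_x$ in place of $Z_y$. Lemma~\ref{ranks}\textbf{(iii)} and~\eqref{global} then give $\ex\|c'\|_{Z_*,R_*+R_w}=O(\rho/m)$. By symmetry again, this holds with $R_x$ in place of $R_w$. A second use of Lemma~\ref{ranks}\textbf{(iii)} and~\eqref{global} gives $\ex\|c'\|_{Z_*,R_*}=O(\rho/m)$.

Finally, let $\pi$ be a projection of $E$ with kernel $Z_*$, let $\sigma$ be a projection of $K$ onto $R_*^\perp$, and define $\phi'(x)=\pi(\phi(x)-N(x))\sigma$. This is an odd map of defect $\ex\|c'\|_{Z_*,R_*}=O(\rho/m)$. Its distance from $\phi$ is at most $\ex\dim Z_x+\dim Z_*+\dim R_*=O(m^3\rho)$. Taking $m$ to be a large absolute constant completes the proof.\end{proof}

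As in~\cite{M}, we study a transverse set through the annihilators of its columns.

\begin{defin}[\cite{M}]A family $(V_x)_{x\in G}$ of subspaces of $E$ is a \emph{linear system} if $V_0=\{0\}$ and $V_{x+y}\subseteq V_x+V_y$ for all $x,y\in G$.\end{defin}

In a linear system $V_{-x}=V_{(p-1)x}\subseteq V_x$, so also $V_x\subseteq V_y+V_{x+y}$. The next proposition approximates an arbitrary linear system by one of the form $(\cL x)_{x\in G}$. The error is proportional to the extent to which three random members fail to be independent.

\begin{proposition}\label{approx}Let $(V_x)_{x\in G}$ be a linear system in $E$ and let $s=\ex_{x,y,z}\dim(V_x\cap(V_y+V_z))$. There is a space $\cL\leq\Hom(G,E)$ for which each of
\[\ex\dim(V_x\mid\cL x),\qquad\ex\dim(\cL x\mid V_x),\qquad|\dim\cL-\ex\dim V_x|\]
is $O(s)$.\end{proposition}

\begin{proof}For $a,x\in G$ we have $V_a\subseteq V_x+V_{a+x}$, so there is a linear map $\phi_a(x)\colon V_a\to V_x$ such that $u+\phi_a(x)u\in V_{a+x}$ for all $u\in V_a$. Its kernel lies in $V_a\cap V_{a+x}$. Since $\ex\dim V_a=\ex\dim V_x$, we obtain
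\[\ex_{a,x}\dim(V_x\mid\Col\phi_a(x))=\ex_{a,x}\dim\ker\phi_a(x)\leq s.\]

For $u\in V_a$, the vector
\[\phi_a(x)u+\phi_a(y)u-\phi_a(x+y)u=(u+\phi_a(x)u)+\phi_a(y)u-(u+\phi_a(x+y)u)\]
lies in both $V_x+V_y$ and $V_{a+x}+V_y$. Hence it lies in $V_y+P_1$, where $P_1=V_{a+x}\cap(V_x+V_y)$. Likewise it lies in $V_x+P_2$, where $P_2=V_{a+y}\cap(V_x+V_y)$. Therefore
\[\ex_{a,x,y}\rk\big(\phi_a(x)+\phi_a(y)-\phi_a(x+y)\big)\leq\ex_{a,x,y}\big(\dim(V_x\cap V_y)+\dim P_1+\dim P_2\big)\leq3s.\]

By averaging, fix $a$ for which the defect of $\phi_a$, $\ex_x\dim(V_x\mid\Col\phi_a(x))$ and $\ex_x\dim\ker\phi_a(x)$ are all $O(s)$. The last of these bounds shows that $\dim V_a\leq\ex\dim V_x+O(s)$. Theorem~\ref{stability} provides a linear map $L\colon G\to\Hom(V_a,E)$ within distance $O(s)$ of $\phi_a$. Let $\cL$ consist of the maps $x\mapsto L(x)u$ for $u\in V_a$. Then $\cL x=\Col L(x)$, so $\ex\dim(V_x\mid\cL x)=O(s)$. The other two estimates follow from
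\[\ex\dim V_x+\ex\dim(\cL x\mid V_x)=\ex\dim\cL x+\ex\dim(V_x\mid\cL x)\leq\dim\cL+O(s)\]
and $\dim\cL\leq\dim V_a\leq\ex\dim V_x+O(s)$.\end{proof}

We turn to spaces of linear maps. Regularity will be used through the following estimate, in which $\eta_t=4p^{-t/2}$.

\begin{lemma}\label{indep}Let $\cL\leq\Hom(G,E)$ and $U\leq G$. Suppose that restriction to $U$ is injective on $\cL$ and that the restrictions form a $t$-regular space. Let $m\leq t/2$, and let $x_1,\dots,x_m$ be independent, each uniform on a coset of $U$. Then the expected number of non-zero tuples $(M_1,\dots,M_m)\in\cL^m$ with $\sum_iM_ix_i=0$ is at most $\eta_t$. In particular,
\[\ex\dim(\cL x_1+\dots+\cL x_m)\geq m\dim\cL-\eta_t.\]\end{lemma}

\begin{proof}Consider a non-zero tuple for which the largest rank of a restriction $M_i|_U$ is $k$. This restriction has $p$ scalar multiples, so regularity forces $k\geq t$. There are at most $p^{mk/t}\leq p^{k/2}$ such tuples, and each satisfies the equation with probability at most $p^{-k}$. The first claim follows from $\sum_{k\geq t}p^{-k/2}\leq\eta_t$. For the second, note that the dimension of the space of solutions is at most the number of its non-zero elements.\end{proof}

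The algebraic regularity lemma of Gowers and Mili\'cevi\'c~\cite{GMU4} removes maps of low rank one at a time, which here would cost codimension of order $d^2$. The next lemma removes many of them at once. Minimizing a penalized functional and conditioning on a sum of independent copies are ideas that we take from the entropy method of Gowers, Green, Manners and Tao~\cite{GGMT}.

\begin{lemma}\label{kill}Let $e,k,q\geq1$. Let $X$ be a non-empty subset of an $e$-dimensional subspace of $\Hom(G,E)$, consisting of maps of rank at most $k$. Then there are $U\leq G$ and $W\leq E$ with $\codim U+\dim W\leq24qk$ such that $MU\subseteq W$ for at least $p^{-24e/q}|X|$ of the maps $M\in X$.\end{lemma}

\begin{proof}Write $\mathbf H$ for Shannon entropy to base $p$. Given $U\leq G$, $W\leq E$ and a probability measure $\mu$ on $X$, let $\rho$ be the expected rank of the map $U\to E/W$ induced by $M\sim\mu$, and set
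\[\Psi(U,W,\mu)=\frac{\codim U+\dim W}{qk}+\frac qe\big(\log_p|X|-\mathbf H(\mu)\big)+24\sqrt{\rho/k}.\]
By compactness there is a minimizing triple $(U,W,\mu)$. Comparison with $G$, $\{0\}$ and the uniform measure shows that $\Psi(U,W,\mu)\leq24$. All three terms are non-negative and the support of $\mu$ has size at least $p^{\mathbf H(\mu)}$, so it suffices to prove that $\rho=0$.

Suppose that $\theta=\sqrt{\rho/k}\in(0,1]$, and put $m=\lceil q/\theta\rceil\leq2q/\theta$. Take independent $M_1,\dots,M_m\sim\mu$, and let $S=M_1+\dots+M_m$ and $P=M_2U+\dots+M_mU$. Lemma~\ref{spread}, applied in $E/W$ with parameter $4$, gives a fixed subspace $W'\supseteq W$ such that
\[\dim W'-\dim W\leq4m\rho,\qquad\ex\ov(P,M_1U\mid W')\leq\rho/4.\]
Let $U'=U\cap S^{-1}W'$ and let $\mu'$ be the distribution of $M_1$ given $S$. Both are functions of $S$. We estimate the three terms of $\ex\Psi(U',W',\mu')$.

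First, $\ex\codim_UU'\leq m\rho$. Next, by subadditivity of entropy and $\mathbf H(S)\leq e$,
\[m\,\mathbf H(M_1\mid S)\geq\mathbf H(M_1,\dots,M_m\mid S)\geq m\,\mathbf H(\mu)-e,\]
so $\ex\,\mathbf H(\mu')\geq\mathbf H(\mu)-e/m$. Lastly, $M_1U'\subseteq P+W'$, so the map $U'\to E/W'$ induced by $M_1$ has rank at most $\ov(P,M_1U\mid W')$. The new expected rank $\rho'$ therefore satisfies $\ex\rho'\leq\rho/4$, and $\ex\sqrt{\rho'/k}\leq\theta/2$ by concavity. Altogether,
\[\ex\Psi(U',W',\mu')-\Psi(U,W,\mu)\leq\frac{5m\theta^2}{q}+\frac qm-12\theta\leq-\theta<0,\]
which contradicts minimality.\end{proof}

\begin{lemma}\label{reg}Let $d,t\geq1$ and let $\cL\leq\Hom(G,E)$ have dimension at most $d$. There are $U\leq G$ and $W\leq E$ such that the induced space $\overline\cL\leq\Hom(U,E/W)$ is $t$-regular and
\[\codim U+\dim W\leq O(t\log2d)\,(\dim\cL-\dim\overline\cL).\]\end{lemma}

\begin{proof}By iteration, it suffices to show that if $\cL$ is not $t$-regular, then some $U$ and $W$ satisfy this inequality with $\dim\overline\cL<\dim\cL$. So let $k\geq1$ be such that the set $X$ of elements of rank at most $k$ has size greater than $p^{k/t}$. Put $\ell=\log2d$ and $\kappa=k/(2t\ell)$.

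Start with $\cM=\cL$. As long as there is a subspace $\cM'\leq\cM$ with $\dim\cM'\leq\frac12\dim\cM$ and $|X\cap\cM'|\geq p^{-\kappa}|X\cap\cM|$, replace $\cM$ by $\cM'$. During the first $\lfloor\ell\rfloor$ replacements we keep $|X\cap\cM|>p^{k/(2t)}>1$, whereas $\lfloor\ell\rfloor$ replacements would leave $\cM=\{0\}$. Hence the procedure stops earlier, at a space $\cM$ of dimension $e>k/(2t)\geq\kappa$.

Apply Lemma~\ref{kill} to $X\cap\cM$ with $q=24e/\kappa$. We obtain $U$ and $W$ with $\codim U+\dim W\leq1152\,t\ell e$ such that the subspace $\{M\in\cM\colon MU\subseteq W\}$ contains at least $p^{-\kappa}|X\cap\cM|$ elements of $X$. Since the procedure has stopped, this subspace has dimension greater than $e/2$. Thus $\dim\cL-\dim\overline\cL>e/2$, as required.\end{proof}

We now combine Proposition~\ref{approx} with Lemma~\ref{reg}. The point is that if no cheap restriction lowers the average dimension of a linear system, then the error $s$ must be very small.

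\begin{proposition}\label{most}Let $d\geq1$ and let $(V_x)_{x\in G}$ be a linear system in $E$ with $\dim V_x\leq d$ for all $x$. There are $U\leq G$ and $W\leq E$ with $\codim U+\dim W=O(d\log2d)$, and a space $\cL\leq\Hom(U,E/W)$ of dimension $O(d)$, such that $(V_x+W)/W=\cL x$ for all but at most $|U|/p$ elements $x\in U$.\end{proposition}

\begin{proof}Let $t\geq8$ be a large absolute constant, let $C$ be sufficiently large in terms of $t$, and put $\Lambda=C\log2d$. Choose $U$ and $W$ to minimize
\[\codim U+\dim W+\Lambda\,\ex_{x\in U}\dim(V_x\mid W).\]
Comparison with $G$ and $\{0\}$ gives $\codim U+\dim W\leq\Lambda d$. Replace $G$, $E$ and $V_x$ by $U$, $E/W$ and $(V_x+W)/W$, which frees the letters $U$ and $W$. Write
\[f(m)=\ex_{x_1,\dots,x_m\in G}\dim(V_{x_1}+\dots+V_{x_m}).\]
By minimality, all $U\leq G$ and $W\leq E$ now satisfy
\begin{equation}\label{stable}f(1)-\ex_{x\in U}\dim(V_x\mid W)\leq(\codim U+\dim W)/\Lambda.\end{equation}
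In the rest of this proof, implicit constants do not depend on $t$ or $C$.

Let $s$ and $\cL$ be as in Proposition~\ref{approx}. As $s\leq d$, we have $\dim\cL=O(d)$. Let $U$ and $W$ be the subspaces that Lemma~\ref{reg} provides for $\cL$. Write $\cL=\cL_0\oplus\cL_1$, where $\cL_0=\{M\in\cL\colon MU\subseteq W\}$, and put $j=\dim\cL_0$ and $n=\dim\cL_1$. Then
\[n+j=f(1)+O(s),\qquad\codim U+\dim W=O(tj\log2d),\]
and Lemma~\ref{indep} applies to $\cL_1$, viewed as a space of maps $G\to E/W$.

\begin{claim}\label{jsmall}We have $j=O(s+\eta_t)$.\end{claim}

\begin{proof}Choose $x\in U$ and $b\in G$ at random, and then choose $y_1,y_2,y_3\in b+U$ independently at random. Each of $y_i$ and $x+y_i$ is uniform on $G$, so the quantities
\[e_i=\dim(V_{y_i}\mid\cL y_i)+\dim(V_{x+y_i}\mid\cL(x+y_i))\]
have expectation $O(s)$. In the remainder of this paragraph we work modulo $W$. Put $P=\cL_1x+\cL_0b$, $Y_i=\cL_1y_i$ and $g=\dim(V_x\mid P)$. Both $\cL y_i$ and $\cL(x+y_i)$ lie in $P+Y_i$, and $V_x\subseteq V_{y_i}+V_{x+y_i}$. Hence $\dim(V_x\mid P+Y_i)\leq e_i$. By~\eqref{overlap}, $\ov(V_x,Y_i\mid P)\geq g-e_i$, and so $\dim(Y_i\mid P+V_x)\leq n-g+e_i$. Since $\dim(P+V_x)\leq n+j+g$, we get
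\[\dim(\cL_1x+Y_1+Y_2+Y_3)\leq4n+j-2g+e_1+e_2+e_3.\]
By Lemma~\ref{indep}, the left-hand side has expectation at least $4n-\eta_t$. Thus $\ex g\leq j/2+O(s+\eta_t)$.

It follows that for some $b$ we have
\[\ex_{x\in U}\dim(V_x\mid W+\cL_0b)\leq n+j/2+O(s+\eta_t)\leq f(1)-j/2+O(s+\eta_t).\]
Inequality~\eqref{stable}, applied to $U$ and $W+\cL_0b$, now gives $j/2\leq O(s+\eta_t)+O(tj/C)$. The last term is at most $j/4$ when $C$ is large enough.\end{proof}

For $1\leq m\leq t/2$, apply Lemma~\ref{indep} to random $x_1,\dots,x_m\in G$, conditioning on their cosets modulo $U$. Together with $\ex\dim(\cL x\mid V_x)=O(s)$, this gives $f(m)\geq mn-\eta_t-O(ms)$. By Claim~\ref{jsmall}, there is a positive integer $C_0$, independent of $t$ and $C$, such that
\begin{equation}\label{lower}f(m)\geq mf(1)-C_0m(s+\eta_t)\qquad\text{for }m\leq t/2.\end{equation}

On the other hand, we show that $mf(1)-f(m)$ grows quadratically. Taking $U=G$ in~\eqref{stable} shows that $\ex_x\dim(V_x\cap Q)\leq\Lambda^{-1}\dim Q$ for every $Q\leq E$. For random $y,z,x_1,\dots,x_m\in G$, put $N_i=V_{x_i}\cap(V_y+V_z)$, so that $\ex\dim N_i=s$. The subspace $N_1+\dots+N_{i-1}$ is independent of $x_i$, so its intersection with $N_i$ has expected dimension at most $(i-1)s/\Lambda$. Hence $\ex\dim(N_1+\dots+N_m)\geq ms/2$ for $m\leq\Lambda$. This sum lies in both $V_y+V_z$ and $V_{x_1}+\dots+V_{x_m}$, and therefore
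\[f(m+2)\leq f(m)+2f(1)-ms/2\qquad\text{for }0\leq m\leq\Lambda.\]
Let $k=8C_0+1$; we may assume that $t\geq4k$ and $C\geq2k$. Summing over $m=0,2,\dots,2k-2$ gives
\[f(2k)\leq2kf(1)-k(k-1)s/2=2kf(1)-4C_0ks.\]
Comparing this with~\eqref{lower} for $m=2k$, we conclude that $s\leq\eta_t$. Finally,
\[\mathbb P(V_x\neq\cL x)\leq\ex\dim(V_x\mid\cL x)+\ex\dim(\cL x\mid V_x)=O(p^{-t/2}),\]
which is at most $1/p$ when $t$ is large enough.\end{proof}

It remains to remove the exceptional columns.

\begin{proof}[Proof of Theorem~\ref{main}]Let $V_x\leq H^*$ be the annihilator of $A_{x\bullet}$. The rows of $A$ are subspaces, so $A_{0\bullet}=H$ and $A_{x\bullet}\cap A_{x'\bullet}\subseteq A_{x+x'\bullet}$. Thus $(V_x)_{x\in G}$ is a linear system.

We first bound the dimensions of its members. If $(x,y)$ is uniform on $A$, then $\ex\,p^{\dim V_x}=|G||H|/|A|\leq p^d$, so $\ex\dim V_x\leq d$ by convexity. Likewise $\ex\codim A_{\bullet y}\leq d$. Given $y$, the point $x$ is uniform on $A_{\bullet y}$. Hence some row $G_0=A_{\bullet y}$ satisfies $\codim G_0+\ex_{u\in G_0}\dim V_u\leq2d$. Taking the expectation of $\dim V_x\leq\dim V_u+\dim V_{x+u}$ over $u\in G_0$, we get $\dim V_x\leq4d$ for every $x\in G_0$.

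Apply Proposition~\ref{most} to $(V_x)_{x\in G_0}$, obtaining $U$, $W$ and $\cL$. Lift $\cL$ to a space of maps $U\to H^*$ of the same dimension $D=O(d)$. The set $X_0=\{x\in U\colon V_x+W\neq\cL x+W\}$ has density at most $1/p$ in $U$. If a set $X\subseteq U$ has density $\alpha$, then $X\cap(X-a)$ has expected density $\alpha^2$ for random $a\in U$. We may therefore choose $a_1,\dots,a_n\in U$, where $n=\lceil\log(D+2)\rceil$, so that the sets $X_i=X_{i-1}\cap(X_{i-1}-a_i)$ have density at most $p^{-2^i}$. In particular, $|X_n|\leq\frac14p^{-D}|U|$. Put
\[W'=W+\sum_{i=1}^n(V_{a_i}+\cL a_i),\]
and let $V\leq H$ be the annihilator of $W'$. Then $\codim_GU+\codim_HV=O(d\log2d)$.

Neither $V_x+W'$ nor $\cL x+W'$ changes when some $a_i$ is added to $x$. If $x\in U\setminus X_n$, then $x+\sum_{i\in I}a_i\notin X_0$ for some $I\subseteq[n]$, and hence $V_x+W'=\cL x+W'$. In other words, the sets
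\[A'=A\cap(U\times V)\qquad\text{and}\qquad B=\{(x,y)\in U\times V\colon(Mx)(y)=0\text{ for all }M\in\cL\}\]
have the same columns outside $X_n$. Now fix $y\in V$. The subspaces $A'_{\bullet y}$ and $B_{\bullet y}$ differ in at most $|X_n|\leq\frac14|B_{\bullet y}|$ points. Two distinct subspaces differ in at least half of the points of the larger one, so $A'_{\bullet y}=B_{\bullet y}$. Thus $A'=B$.

Apply Lemma~\ref{reg}, with the given $t$, to the space of maps $U\to H^*/W'=V^*$ induced by $\cL$. After shrinking $U$ and $V$ by a further total codimension $O(td\log2d)$, the set $A\cap(U\times V)$ is the zero set of a $t$-regular space $\overline\cL\leq\Hom(U,V^*)$. Let $r=\dim\overline\cL$, and let the coordinates of $\beta$ be the bilinear forms given by a basis of $\overline\cL$.

Finally, we bound $r$. Restricting a transverse set to $G\times V$ does not increase the codimension of any column, and restricting further to $U\times V$ does not increase that of any row. So $A\cap(U\times V)$ has density at least $p^{-d}$ in $U\times V$. By Lemma~\ref{indep} with $m=1$, this density is
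\[\ex_{x\in U}\,p^{-\dim\overline\cL x}=p^{-r}\,\ex_{x\in U}|\{M\in\overline\cL\colon Mx=0\}|\leq(1+\eta_t)p^{-r}<p^{1-r},\]
because $\eta_t\leq1/4$. Hence $r\leq d$.\end{proof}

We finish with the example showing that the codimension bound is sharp.

\begin{proof}[Proof of Proposition~\ref{sharp}]Let $k=\lfloor t\log_p(d/2)\rfloor$ and $G=H=(\F^k)^d$. Let $\gamma_i(x,y)=x_i\cdot y_i$ be the dot product of the $i$th blocks, and let $A$ be the common zero set of $\gamma_1,\dots,\gamma_d$. This is a transverse set of density at least $p^{-d}$. Suppose that $A$ contains the zero set of a $t$-regular space $\cL$ of forms on $U\times V$. We view forms on $U\times V$ as maps $U\to V^*$.

We claim that the restriction $\gamma$ of any $\gamma_i$ belongs to $\cL$. The containment says that $\gamma u\in\cL u$ for every $u\in U$; write $\gamma u=M_uu$ with $M_u\in\cL$. By Lemma~\ref{indep} with $m=2$, there is a point $u\in U$ such that $(M,M')\mapsto Mu+M'v$ is injective on $\cL^2$ for at least $\frac34|U|$ points $v\in U$. For each such $v$, the relation
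\[(M_u-M_{u+v})u+(M_v-M_{u+v})v=0\]
forces $M_v=M_u$. So the linear map $\gamma-M_u$ vanishes on more than half of $U$, and $\gamma=M_u$.

The restrictions of $\gamma_1,\dots,\gamma_d$ have rank at most $k$, so by regularity there are at most $p^{k/t}\leq d/2$ distinct ones among them. We can therefore arrange at least $d/2$ of the indices into disjoint pairs $(i,i')$ with $\gamma_i=\gamma_{i'}$ on $U\times V$. The sum of $\gamma_i-\gamma_{i'}$ over these pairs has rank at least $kd/2$ on $G\times H$ and vanishes on $U\times V$. Hence $\codim_GU+\codim_HV\geq kd/2$.\end{proof}

\end{document}
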